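\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title{Standing gravitational waves as a gauge-invariant geometric origin of flat rotation curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modesto, Zhou and Li proposed that Einstein's conformal gravity yields flat rotation curves with no change in its gravitational or matter sector. Hobson and Lasenby then showed that the rescaled Schwarzschild metric used for this purpose has Keplerian orbits. We prove that the same theory does admit flat rotation curves, stated in terms of observables invariant under Weyl and coordinate transformations. The geometry responsible is a standing gravitational wave. For any prescribed number of revolutions and sufficiently small $\eps\sim v/c$, we construct smooth solutions of the full nonlinear equations, with complete asymptotically flat initial data and with self-gravitating stars as the only matter. Up to an error $O(\eps^{1/2}|\ln\eps|)$, the stars move in their own Newtonian potential plus a static potential generated by the wave. This potential is always asymptotically logarithmic, and the limiting velocity is $v_\infty^2=4GP/c^3$, where $P$ is the incoming power. Every bounded nondecreasing dark contribution to $v^2$ can be reproduced, uniformly in the radius, including the one that Modesto, Zhou and Li fitted to 175 galaxies. A typical spiral needs $P\simeq4\times10^{45}\,$W. The result therefore settles a question of principle, and we do not offer it as a model of real galaxies.
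\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The outer parts of disk galaxies rotate faster than the visible mass can account for. The usual remedies change the field equations, by adding dark matter or by altering the gravitational action. Modesto, Zhou and Li \cite{MZL}, following \cite{LM}, asked whether one can keep the equations and change only the solution. We show that this is possible in a gauge-invariant sense, and we compute what it costs.

The theory is Einstein's conformal gravity with conformally coupled particles,
\begin{equation}
S=\int d^4x\sqrt{-\hat g}\left(\phi^2\hat R+6\hat g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi\right)-\sum m\kappa_4\int\phi\,d\hat s,\qquad \kappa_4^2=16\pi G .
\label{action}
\end{equation}
As in \cite{MZL}, we neglect the cosmological constant. For $\phi>0$ the action depends only on the Weyl-invariant metric
\begin{equation}
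g_{\mu\nu}=\kappa_4^2\phi^2\hat g_{\mu\nu},
\end{equation}
for which it is the Einstein--Hilbert action with particles of constant mass. For collisionless stars the field equations are thus the Einstein--Vlasov equations for $g$. Each of their solutions gives the solutions $\hat g=Q^2g$, $\phi=1/(\kappa_4Q)$ of (\ref{action}), with $Q>0$ arbitrary.

In \cite{MZL}, $g$ is the Schwarzschild metric with radial coordinate $x$, and $Q=(1-\gamma^*x/2)^{-1}$. The velocity obtained there for a point mass is $v^2=GM/R+GM\gamma^*/2$. For an exponential disk of mass $M$ and scale $R_0$ it is the Newtonian velocity squared plus
\begin{equation}
v^2_{\rm log}(R)=\frac{GM\gamma^*}{2}\left[1-\left(1+\frac{R}{R_0}\right)e^{-R/R_0}\right].
\label{vlog}
\end{equation}
Hobson and Lasenby \cite{HL} pointed out that the stars follow geodesics of $g$ whatever $Q$ is. The physical rotation curve of that solution is Keplerian, and its singular boundary is reached in finite invariant proper time. Later work closed other routes. Gravitomagnetism is too weak \cite{Ciotti,LHB}, the best known exact model with a flat curve has singular sources \cite{CNFS}, and Costa and Nat\'ario argue that no relativistic effect can help if the field is stationary \cite{CN}. Astesiano, Ruggiero and Re \cite{ARR} raise the velocity in a prescribed region through boundary conditions whose sources lie outside it, and they sketch a time-dependent version.

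We keep the idea of \cite{MZL} that the extra force is fixed by conditions far from the galaxy. We place these conditions on the conformal class of the metric, which is physical, and we give up stationarity: the metric oscillates, and only the force on slow bodies is static. We prove the following.
\begin{itemize}
\item[(i)] There are smooth exact solutions of (\ref{action}) in which self-gravitating stars feel, for arbitrarily many revolutions, an additional potential generated by a standing gravitational wave (sections \ref{sol} and \ref{reg}).
\item[(ii)] For every such wave the rotation curve is asymptotically flat, with $v_\infty^2=4GP/c^3$ (section \ref{orb}).
\item[(iii)] The wave can be chosen to reproduce (\ref{vlog}), or any other bounded nondecreasing profile, to any accuracy at all radii (section \ref{disk}).
\end{itemize}

The physical ingredients have a history. That gravitational waves gravitate is classical \cite{Brill,BHI}. Exact solutions realizing this backreaction under a translation symmetry were constructed in \cite{HuneauLuk}. Standing gravitational waves, and free fall in a standing-wave cosmology, are studied in \cite{Szybka}. Halos with density $r^{-2}$ have been built from standing waves of a massless scalar \cite{Schunck} and from opposite radial flows of matter \cite{Nikitin}; the static solution for null flows is given in \cite{Gergely}. Logarithmic potentials are familiar for beams of light \cite{Bonnor} and for elongated halos \cite{Llanes}. All these halos consist of additional matter. In Rendall's Newtonian limit of the Einstein--Vlasov system \cite{Rendall}, on the other hand, radiation leaves no trace. What we add is a halo made of the metric alone, in exact solutions that need no symmetry and are controlled over orbital times.

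\section{The standing-wave solution in conformal gravity}\label{sol}

We set $G=c=1$ and use the size of the galaxy as the unit of length. The small parameter $\eps$ is the scale of the stellar velocities, so an orbit takes a time of order $1/\eps$. We write $\partial=(\partial_t,\nabla)$, $\Box=-\partial_t^2+\Delta$, $r=|x|$ and $\jx=(1+r^2)^{1/2}$. Constants $C$ never depend on $\eps$.

\subsection{The wave and its potential}

Let $A_{ij}(n)$ be a smooth complex symmetric traceless tensor on the unit sphere, with $A_{ij}n^j=0$ and $A(-n)=\overline{A(n)}$. By a standing wave we mean the real transverse traceless solution of $\Box h=0$ given by
\begin{equation}
h_{ij}=\Pi_{ij}(x)\cos\omega t,\qquad \Pi_{ij}(x)=\int_{S^2}A_{ij}(n)\,e^{i\omega n\cdot x}\,dn,\qquad\omega>0 .
\label{wave}
\end{equation}
It is regular everywhere, and $\Pi$ and all its derivatives are $O(\jx^{-1})$ (appendix \ref{cut}). We associate with it
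\begin{equation}
\sigma=\frac{\omega^2}{8}\,\Pi_{ij}\Pi_{ij},\qquad
\Phi_h(x)=-\frac1{4\pi}\int\sigma(y)\left(\frac1{|x-y|}-\frac1{|y|}\right)d^3y,
\label{Phih}
\end{equation}
so that $\Delta\Phi_h=\sigma$. The Newtonian effective theory, in the slow time $\tau=\eps t$, is
\begin{equation}
\partial_\tau F_{\rm N}+q\cdot\nabla_xF_{\rm N}-\nabla(\Phi_b+\Phi_h)\cdot\nabla_qF_{\rm N}=0,\qquad
\Phi_b=-\int\frac{\rho_{\rm N}(y)}{|x-y|}\,d^3y,\qquad\rho_{\rm N}=\int F_{\rm N}\,d^3q .
\label{VP}
\end{equation}
In the relativistic theory we write the covariant momentum per unit mass as $p_i=\eps q_i$, and the mass distribution in phase space as $f=\eps^{-1}F(t,x,q)$. The mass density is then of order $\eps^2$.

\medskip
\noindent{\bf Theorem.} {\it Fix a standing wave (\ref{wave}), a number $T>0$, and a smooth, nonnegative, compactly supported solution $F_{\rm N}$ of (\ref{VP}) on $0\le\tau\le T$. For all sufficiently small $\eps$ the Einstein--Vlasov equations have a smooth solution on $[0,T/\eps]\times\mathbb R^3$, with complete asymptotically flat initial data and $F(0)=F_{\rm N}(0)$, such that $g-\eta$ and its first two derivatives are uniformly $O(\eps)$, and}
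\begin{equation}
\boxed{\ \|F(t)-F_{\rm N}(\eps t)\|_{H^5}+|z(t)-z_{\rm N}(\eps t)|\le C\lambda,\qquad\lambda:=\eps^{1/2}|\ln\eps| .\ }
\label{main}
\end{equation}
{\it Here $z=(x,q)$ is any timelike geodesic starting in a fixed compact subset of phase space, and $z_{\rm N}$ is the orbit in the potential $\Phi_b+\Phi_h$ with the same initial value. If the wave and $F_{\rm N}$ are axisymmetric and symmetric under reflection in the equatorial plane, so is the solution.}
\medskip

The case $F_{\rm N}=0$ is allowed. The solution is then Ricci flat. With a constant dilaton it also solves Weyl's gravity, and every other conformal theory that admits all Ricci-flat metrics.

The proof occupies the rest of this section and the next. Choose a ball $\Omega$ in phase space that contains, with a margin of one unit, the support of $F_{\rm N}$ and the orbits $z_{\rm N}$ for $\tau\le T$. Let $|x|\le r_0$ on $\Omega$, with $r_0\ge1$, and put $L=T/\eps+r_0$. To have finite energy we replace $h$ by a wave train $h_L$ of length of order $L$. Appendix \ref{cut} gives a transverse traceless solution of $\Box h_L=0$, even in $t$, with
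\begin{equation}
h_L=h\quad\text{for }|t|+r\le L,\qquad|\partial^\alpha h_L|\le C_\alpha\jx^{-1}\quad\text{everywhere.}
\label{hL}
\end{equation}

\subsection{The field equations in an adapted gauge}

Let $Z^\mu=\Box_gx^\mu$. Bochner's identity applied to the coordinate functions reads
\begin{equation}
g^{\alpha\beta}\partial_\alpha\partial_\beta g^{\mu\nu}
=2g^{\alpha\gamma}g^{\beta\delta}\Gamma^\mu_{\alpha\beta}\Gamma^\nu_{\gamma\delta}+2R^{\mu\nu}
+g^{\mu\alpha}\partial_\alpha Z^\nu+g^{\nu\alpha}\partial_\alpha Z^\mu-Z^\alpha\partial_\alpha g^{\mu\nu}.
\label{red}
\end{equation}
Prescribing $Z^\mu$ as in \cite{Friedrich}, and substituting $R^{\mu\nu}=8\pi(T^{\mu\nu}-\frac12g^{\mu\nu}T^\alpha{}_\alpha)$, turns (\ref{red}) into the reduced Einstein equations. We choose
\begin{equation}
Z^0=-\eps^2\sigma(x)\,\frac{\sin2\omega t}{2\omega},\qquad Z^i=0 .
\label{gauge}
\end{equation}
The unknown $w$ and its norm are defined by
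\begin{equation}
g^{\mu\nu}=\eta^{\mu\nu}+u^{\mu\nu},\qquad u=-\eps h_L+w,\qquad\|w\|_s=\|\partial w\|_{H^s(\mathbb R^3)},\qquad s=10,
\end{equation}
where $h_L$ has no time components. The Sobolev and Hardy inequalities give $\|w\|_{L^\infty}+\|w/\jx\|_{L^2}\le C\|w\|_s$.

We multiply (\ref{red}) by the squared lapse $N^2=-1/g^{00}$. The operator becomes
\begin{equation}
\mathcal L=\Box+2a^i\partial_i\partial_t+a^{ij}\partial_i\partial_j=:\Box+a\cdot\nabla\partial,
\end{equation}
with $a$ a smooth function of $u$ that vanishes at $u=0$. Let $j_k$ denote any known function with $|\partial^\alpha j_k|\le C_\alpha\jx^{-k}$. Expanding in $\eps h_L$ and $w$, we find
\begin{equation}
\mathcal Lw=\eps^2B+\eps^2\mathcal S+E .
\label{weq}
\end{equation}
Here $B$ collects the terms quadratic in $h_L$ and those linear in $Z$, so it is of type $j_2$. The matter term is $\mathcal S=\int F\,\Theta(u,\eps q)\,d^3q$, with $\Theta$ smooth and $\Theta^{00}(0,0)=8\pi$. The remainder $E$ is a finite sum of smooth functions of $u$, each multiplied by one of
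\begin{equation}
\eps j_1\,\partial w,\qquad\partial w\,\partial w,\qquad\eps^2j_2\,w,\qquad\eps^3j_3,\qquad\eps j_1\,w .
\label{types}
\end{equation}
The last type comes only from $\eps\,a\cdot\nabla\partial h_L$, and is therefore absent from $E^{00}$.

To first order in $h_L$ we have $\Gamma^0_{ij}=\frac\eps2\partial_th_{L\,ij}$ and $\Gamma^0_{0\mu}=0$. Hence, in the region $t+r\le L$,
\begin{equation}
B^{00}=\tfrac12\,\partial_th_{ij}\,\partial_th_{ij}+2\sigma\cos2\omega t=2\sigma .
\label{B00}
\end{equation}
This is the origin of the halo. The wave sources $g^{00}$ at the same order as the stars, and the gauge (\ref{gauge}) removes the oscillating part of that source.

Appendix \ref{data} provides initial data that satisfy the constraints and the gauge conditions, with
\begin{equation}
\|w(0)\|_s\le C\eps^{3/2},\qquad w^{00}(0)=\partial_tw^{00}(0)=0 .
\label{init}
\end{equation}
We use the standard local theory \cite{CB,Ringstrom}. Such data have a unique smooth local solution of the reduced system, which also solves the Einstein--Vlasov equations. It can be continued as long as $u$ is uniformly small and $\|w\|_s$, $\|F\|_{H^s}$ and the support of $F$ stay bounded.

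\subsection{Conformally coupled particles}

Let $\beta^i=N^2w^{0i}$ be the shift and $\gamma_{ij}$ the spatial metric. The Vlasov equation is
\begin{equation}
\partial_tF+\eps X\cdot\nabla_zF=0,\qquad X=(\nabla_q\mathcal H,-\nabla_x\mathcal H),\qquad
\mathcal H=\frac{N\sqrt{1+\eps^2\gamma^{ij}q_iq_j}-1}{\eps^2}-\frac{\beta^iq_i}{\eps},
\end{equation}
and the geodesics obey $dz/dt=\eps X$. Since $N=(1-w^{00})^{-1/2}$, for $\|w\|_s\le\eps$ we have, in $H^{s+1}(\Omega)$,
\begin{equation}
\mathcal H=\frac{|q|^2}{2}+\frac{w^{00}}{2\eps^2}+O\!\left(\eps+\eps^{-1}\|w\|_s\right).
\label{Ham}
\end{equation}
Let $X_{\rm N}$ be the Hamiltonian vector field of $\frac12|q|^2+\Phi_b+\Phi_h$ at $\tau=\eps t$, and define
\begin{equation}
d(t)=\|X-X_{\rm N}\|_{H^5(\Omega)},\qquad D(t)=\|F-F_{\rm N}\|_{H^5}.
\end{equation}
Because $H^5\subset C^1$ in six dimensions,
\begin{equation}
\|X\|_{C^1(\Omega)}\le C\|X\|_{H^5(\Omega)}\le C(1+d),\qquad\|X\|_{H^s(\Omega)}\le C\left(1+\eps^{-2}\|w\|_s\right).
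\label{Xb}
\end{equation}

\section{Regularity of the solution and the Newtonian limit}\label{reg}

We argue by continuity. Suppose that on an interval $[0,t_*]\subset[0,T/\eps]$
\begin{equation}
\mu:=\eps^{-1}\sup_{t\le t_*}\|w\|_s\le1,\qquad D\le1,
\label{boot}
\end{equation}
and that the support of $F$ and the geodesics $z$ stay inside $\Omega$. We shall improve all these assumptions. They imply that $\|F\|_{C^1}\le C$, and that multiplication by $u$, $a$ or their first derivatives has norm at most $C\eps$ on $H^k$ for $k\le s$.

\subsection{The force on the stars}

We first prove that
\begin{equation}
\eps\int_0^td\,dt'\le C\eps\int_0^tD\,dt'+C(\mu+\lambda).
\label{force}
\end{equation}
Let $\Box^{-1}$ denote the solution with zero data,
\begin{equation}
\Box^{-1}S(t,x)=-\frac1{4\pi}\int_{|x-y|<t}\frac{S(t-|x-y|,y)}{|x-y|}\,d^3y .
\label{kirch}
\end{equation}
The backward cones of points with $r\le r_0$ lie in the region where (\ref{B00}) holds. By (\ref{weq}) and (\ref{init}), for $r\le r_0$,
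\begin{equation}
\frac{w^{00}}{2\eps^2}=\Box^{-1}\sigma+\Box^{-1}(4\pi\rho_{\rm N})+\frac12\Box^{-1}\left(\mathcal S^{00}-8\pi\rho_{\rm N}\right)+\frac{\Box^{-1}\tilde E}{2\eps^2},
\qquad\tilde E=E^{00}-a\cdot\nabla\partial w^{00}.
\label{four}
\end{equation}
We estimate the gradient of each term in $H^5(r\le r_0)$.

(a) An integration by parts gives
\begin{equation}
\nabla\Box^{-1}\sigma=-\frac1{4\pi}\int_{|y|<t}\sigma(x+y)\frac{y}{|y|^3}\,d^3y-\frac1{4\pi t}\oint_{|y|=t}\sigma(x+y)\,\frac y{|y|}\,dS .
\end{equation}
The first integral, extended to all space, is $\nabla\Phi_h$. Since $\sigma$ is of type $j_2$, the difference $\nabla(\Box^{-1}\sigma-\Phi_h)$ is $O((1+t)^{-1})$ with all its spatial derivatives. It contributes $C\eps|\ln\eps|$ to (\ref{force}).

(b) The density $\rho_{\rm N}(\eps t,x)$ is smooth, is supported in $r\le r_0$, and has time derivative $O(\eps)$. The second term of (\ref{four}) therefore differs from $\Phi_b$ by $O(\eps)$ for $t\ge2r_0$, and by $O(1)$ before. It contributes $C\eps$.

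(c) The source of the third term is supported in $r\le r_0$, with $H^5$ norm at most $C(D+\eps)$. By (\ref{kirch}), only the times in $[t-2r_0,t]$ affect the solution in $r\le r_0$. The energy inequality bounds its gradient by the integral of $C(D+\eps)$ over those times. It contributes $C\eps\int_0^tD\,dt'+C\eps$.

(d) Put $\mathcal D=\sum_{|\beta|\le9}|\nabla^\beta\partial w|$. By (\ref{types}) and the remark following it, for $|\alpha|\le8$,
\begin{equation}
|\nabla^\alpha\tilde E(y)|\le C\left[\eps\langle y\rangle^{-1}\mathcal D+(|w|+\mathcal D)\mathcal D+\eps^2\langle y\rangle^{-2}|w|+\eps^3\langle y\rangle^{-3}\right].
\end{equation}
The function $\langle y\rangle^{-1}|x-y|^{-1}$ is square integrable in $y$, and Hardy's inequality bounds $(|w|+\mathcal D)/|x-y|$ in $L^2$ by $C\|w\|_s$. Hence
\begin{equation}
\int\frac{|\nabla^\alpha\tilde E(y)|}{|x-y|}\,d^3y\le C\left(\eps\|w\|_s+\eps^3\right)\le C\eps^2(\mu+\eps).
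\end{equation}
Integrating (\ref{kirch}) in time gives $\int_0^t|\nabla^\alpha\Box^{-1}\tilde E|\,dt'\le Ct\,\eps^2(\mu+\eps)$ at each point with $r\le r_0$. We integrate over this ball and use $W^{8,1}\subset H^6$. The last term of (\ref{four}) thus contributes $C(\mu+\eps)$.

The remainder in (\ref{Ham}) also contributes $C(\mu+\eps)$, and (\ref{force}) follows. In particular, by (\ref{boot}),
\begin{equation}
\eps\int_0^{t_*}d\,dt\le C .
\label{dint}
\end{equation}

\subsection{The energy of the nonlinear correction}

A direct energy estimate for (\ref{weq}) would give $\|w\|_s=O(\eps)$, which is not enough. We treat the two sources separately.

For the wave source let $w_2=\Box^{-1}B$. Proposition 2.1 of \cite{KSS} states, for a free wave $\psi$ in three dimensions, that
\begin{equation}
\|\jx^{-1/2}\partial\psi\|_{L^2([0,t]\times\mathbb R^3)}\le C\sqrt{\ln(2+t)}\;\|\partial\psi(0)\|_{L^2}.
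\end{equation}
Take the free wave $\psi$ that has the same data as $\Box^{-1}S$ at time $t$. Then $\|\partial\Box^{-1}S(t)\|_{L^2}^2=-\int_0^t\!\int S\,\partial_t\psi$, and so
\begin{equation}
\|\partial\Box^{-1}S(t)\|_{L^2}\le C\sqrt{\ln(2+t)}\;\|\jx^{1/2}S\|_{L^2([0,t]\times\mathbb R^3)}.
\end{equation}
For the part of $\nabla^\alpha B$ in $r\le1/\eps$, the right side is at most $C\eps^{-1/2}|\ln\eps|$. The part in $r>1/\eps$ has $L^2$ norm at most $C\eps^{1/2}$, and the energy inequality bounds its contribution by $C\eps^{-1/2}$. Therefore
\begin{equation}
\eps^2\|w_2\|_{s+1}\le C\eps\lambda .
\label{w2}
\end{equation}
The difference $\bar w=w-\eps^2w_2$ satisfies $\mathcal L\bar w=\eps^2\mathcal S+E-\eps^2a\cdot\nabla\partial w_2$. By (\ref{types}), $\|E\|_{H^s}\le C(\eps\|w\|_s+\eps^3)$. The commutator $[\nabla^\alpha,a]\cdot\nabla\partial\bar w$ has $L^2$ norm at most $C\eps\|\bar w\|_s$. Thus, for $w_\alpha=\nabla^\alpha\bar w$ and $|\alpha|\le s$,
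\begin{equation}
\mathcal Lw_\alpha=\eps^2\nabla^\alpha\mathcal S+E_\alpha,\qquad\|E_\alpha\|_{L^2}\le C\eps\left(\|\bar w\|_s+\eps\lambda\right).
\label{walpha}
\end{equation}

For the matter source we use the fact that it varies slowly. The field $X$ is divergence free. Moser's product and commutator inequalities bound both $\frac d{dt}\|F\|_{H^s}$ and $\|\partial_tF\|_{H^{s-1}}$ by $C\eps(\|X\|_{C^1}\|F\|_{H^s}+\|X\|_{H^s}\|F\|_{C^1})$. Moreover, $\|\mathcal S\|_{H^s}\le C\|F\|_{H^s}$ and $\|\partial_t\mathcal S\|_{H^{s-1}}\le C\|\partial_tF\|_{H^{s-1}}+C\eps\|F\|_{H^s}$. With (\ref{Xb}) and (\ref{w2}), both $\eps^2\frac d{dt}\|F\|_{H^s}$ and $\eps^2\|\partial_t\mathcal S\|_{H^{s-1}}$ are at most
\begin{equation}
C\eps\left[(1+d)\,\eps^2\|F\|_{H^s}+\|\bar w\|_s+\eps\lambda\right].
\label{slow}
\end{equation}
We now include the interaction with matter in the energy:
\begin{equation}
\mathcal E=\sum_{|\alpha|\le s}\int\left[|\partial_tw_\alpha|^2+(\delta^{ij}+a^{ij})\,\partial_iw_\alpha\cdot\partial_jw_\alpha+2\eps^2w_\alpha\cdot\nabla^\alpha\mathcal S\right]d^3x+C_1\eps^4\|F\|^2_{H^s}+\eps^2\lambda^2 .
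\end{equation}
For a large fixed $C_1$, this is comparable to $\|\bar w\|_s^2+\eps^4\|F\|_{H^s}^2+\eps^2\lambda^2$.

Multiply (\ref{walpha}) by $-2\partial_tw_\alpha$ and integrate. The derivatives of $a$ and the terms $E_\alpha$ contribute at most $C\eps\mathcal E$. The term $-2\eps^2\int\partial_tw_\alpha\cdot\nabla^\alpha\mathcal S$ combines with the derivative of the interaction energy, and leaves
\begin{equation}
2\eps^2\int w_\alpha\cdot\nabla^\alpha\partial_t\mathcal S\,d^3x\le C\eps^2\|\bar w\|_s\|\partial_t\mathcal S\|_{H^{s-1}} .
\end{equation}
Here we moved one derivative onto $w_\alpha$. For $\alpha=0$ we used instead $\|\bar w\|_{L^6}\le C\|\bar w\|_s$ and the compact support of $\mathcal S$. By (\ref{slow}),
\begin{equation}
\frac{d\mathcal E}{dt}\le C\eps(1+d)\,\mathcal E .
\end{equation}
Since $\mathcal E(0)\le C\eps^2\lambda^2$, Gronwall's inequality and (\ref{dint}) give $\mathcal E\le C\eps^2\lambda^2$. Together with (\ref{w2}), this bounds $\|F\|_{H^s}$ for each $\eps$ and yields
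\begin{equation}
\mu\le C\lambda .
\label{mu}
\end{equation}

\subsection{Convergence of the orbits}

The difference of the two distributions satisfies
\begin{equation}
(\partial_t+\eps X\cdot\nabla_z)(F-F_{\rm N})=-\eps(X-X_{\rm N})\cdot\nabla_zF_{\rm N}.
\end{equation}
The $H^5$ estimate for this equation, with (\ref{Xb}) and $D\le1$, gives $dD/dt\le C\eps(D+d)$. We have $D(0)=0$. Using (\ref{force}), (\ref{mu}) and Gronwall's inequality, we obtain
\begin{equation}
D(t)+\eps\int_0^td\,dt'\le C\lambda .
\end{equation}
Since $X_{\rm N}$ is Lipschitz and $|X-X_{\rm N}|\le Cd$ on $\Omega$, also $|z(t)-z_{\rm N}(\eps t)|\le C\lambda$. This applies in particular to the geodesics that carry the support of $F$.

For small $\eps$ all the assumptions made at the start of this section are strictly improved. The solution therefore exists up to $t=T/\eps$ and obeys (\ref{main}). The bounds on $g$ follow from (\ref{hL}) and (\ref{mu}), with (\ref{weq}) supplying $\partial_t^2w$. In particular, the Kretschmann invariant is $O(\eps^2)$ everywhere. The cutoff, the initial data and the gauge all respect the symmetries of $h$ and $F_{\rm N}$, so by uniqueness the solution does too. This proves the theorem.

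\section{The orbital velocity}\label{orb}

\subsection{An invariant rotation curve}

In an axisymmetric solution, a star with $g$-normalized four-velocity $U$ defines two scalars,
\begin{equation}
\mathcal R=\sqrt{g(\partial_\varphi,\partial_\varphi)},\qquad V=\frac{g(U,\partial_\varphi)}{\mathcal R}.
\end{equation}
They are its circumferential radius and its azimuthal velocity, and neither depends on the coordinates or on $Q$. For the solution of \cite{MZL}, circular orbits have $\mathcal R=x$ and $V^2=M/(\mathcal R-3M)$, in agreement with \cite{HL}.

Now take a wave and a stationary $F_{\rm N}$ that are axisymmetric and reflection symmetric. Appendix \ref{steady} shows that such galaxies exist with any mass. Let $R$ be the cylindrical radius, and define in the equatorial plane
\begin{equation}
v^2(R)=R\,\partial_R\Phi_b+v_h^2(R),\qquad v_h^2=R\,\partial_R\Phi_h .
\label{vtot}
\end{equation}
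Wherever $v^2>0$, launch a star azimuthally with $|q|=v(R)$. By (\ref{main}), throughout $0\le t\le T/\eps$,
\begin{equation}
\mathcal R=R+O(\lambda),\qquad V=\eps\,[\,v(R)+O(\lambda)\,].
\end{equation}
Any other azimuthal speed makes $\mathcal R$ change by an amount that does not vanish with $\eps$. Hence (\ref{vtot}) is the physical rotation curve. As $T$ is arbitrary, so is the number of revolutions.

\subsection{The asymptotic velocity}

This part needs no symmetry. Two integrations by parts (appendix \ref{cut}) give, with $n=x/r$,
\begin{equation}
\Pi=\frac{4\pi}{\omega r}\,{\rm Im}\left[A(n)e^{i\omega r}\right]+O(r^{-2}),\qquad
r^2\sigma=\pi^2\left[|A|^2-{\rm Re}\left(A_{ij}A_{ij}e^{2i\omega r}\right)\right]+O(r^{-1}).
\label{far}
\end{equation}
For $x=re$ with $|e|=1$, the substitution $y=r\xi n$ in (\ref{Phih}) yields
\begin{equation}
x\cdot\nabla\Phi_h=\frac1{4\pi}\int_{S^2}dn\int_0^\infty d\xi\;\big[(r\xi)^2\sigma(r\xi n)\big]\,\frac{1-\xi\,n\cdot e}{|e-\xi n|^3}.
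\end{equation}
The last factor is integrable in $(\xi,n)$, and as $e$ varies it ranges over a compact subset of $L^1$. The bracket is bounded. By (\ref{far}) and the Riemann--Lebesgue lemma, it tends weakly to $\pi^2|A(n)|^2$ as $r\to\infty$. For $n\ne e$,
\begin{equation}
\int_0^\infty\frac{1-\xi\,n\cdot e}{|e-\xi n|^3}\,d\xi=\left[\frac{\xi}{|e-\xi n|}\right]_0^\infty=1 .
\end{equation}
Consequently, uniformly in the direction,
\begin{equation}
x\cdot\nabla\Phi_h\longrightarrow v_\infty^2=\frac\pi4\int_{S^2}|A|^2\,dn .
\label{vinf}
\end{equation}
The limit is positive for every nonzero wave, and the stellar term in (\ref{vtot}) tends to zero. Flatness thus requires no tuning of $A$ or $\omega$. It reflects the linear growth of $\int_{|x|<r}|\Pi|^2$, a general property of solutions of the Helmholtz equation \cite{AH}. For finite $\eps$ the halo ends where the wave train does, at a distance of order $T/\eps$.

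By (\ref{far}), the incoming part of $\eps h$ has $\langle\partial_th_{ij}\partial_th_{ij}\rangle\,\eps^2=2\pi^2\eps^2|A|^2/r^2$ at large $r$. The energy flux is this quantity divided by $32\pi$ \cite{BHI}, so the incoming power is $P=\frac\pi{16}\eps^2\int|A|^2dn$. The same power leaves the galaxy. Absorbing $\eps$ in the velocity and restoring units,
\begin{equation}
\boxed{\ v_\infty^2=\frac{4GP}{c^3}.\ }
\label{vP}
\end{equation}
The free scale of \cite{MZL} acquires an invariant meaning, namely $\gamma^*=8P/(Mc^3)$.

\section{Rotation curves of disk galaxies and universality}\label{disk}

In \cite{MZL} the profile (\ref{vlog}) is computed from auxiliary line sources parallel to the rotation axis. We now show that beams of gravitational waves can play the role of those lines.

Let $v_*^2(R)$ be any absolutely continuous, bounded, nondecreasing function with $v_*(0)=0$. The function $[8(v_*^2)'/R]^{1/2}$ belongs to $L^2(R\,dR)$, on which the Hankel transform of order two is unitary. We can therefore choose a real $b\in C_c^\infty(0,\infty)$ such that
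\begin{equation}
v_b^2(R)=\frac18\int_0^R\tilde b(R')^2R'\,dR',\qquad\tilde b(R)=\int_0^\infty b(k)J_2(kR)\,k\,dk,
\end{equation}
is uniformly as close to $v_*^2$ as we wish. For large $\omega$ we set
\begin{equation}
A(n)=\frac{\omega|\cos\theta|}{4\pi}\,b(\omega\sin\theta)\,e^+(n),\qquad e^+=\hat\theta\otimes\hat\theta-\hat\varphi\otimes\hat\varphi,
\label{beam}
\end{equation}
where $\hat\theta$ and $\hat\varphi$ are the polar unit vectors at $n$. This amplitude is smooth, real, even, axisymmetric and reflection symmetric. It describes a Brill wave \cite{Brill} made of two opposite beams along the axis.

Write $y=(y_\perp,y_3)$, $\kappa=\sqrt{\omega^2-|k|^2}$ and $n_k=(k,\kappa)/\omega$. Then
\begin{equation}
\sigma=\frac18|{\rm Re}\,\Psi|^2,\qquad\Psi(y)=\int b(|k|)\,e^+(n_k)\,e^{i(k\cdot y_\perp+\kappa y_3)}\,\frac{d^2k}{2\pi}.
\end{equation}
Uniformly for large $\omega$, the field $\Psi$ is bounded, and Plancherel's theorem gives
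\begin{equation}
\int\sigma\,d^2y_\perp=\frac14\int b^2\cos^2(\kappa y_3)\,d^2k+O(\omega^{-1}),\qquad
\int|y_\perp|^2\sigma\,d^2y_\perp\le C\left(1+\frac{y_3^2}{\omega^2}\right).
\label{planch}
\end{equation}
For $|y_\perp|\ge|y_3|$ the $k$-gradient of the phase has modulus at least $|y_\perp|/2$, and two integrations by parts give $\sigma\le C|y_\perp|^{-4}$.

We claim that $v_h^2\to v_b^2$ uniformly on $[0,\infty)$ as $\omega\to\infty$. We have
\begin{equation}
v_h^2(R)=\frac1{4\pi}\int\sigma(y)\,\frac{x\cdot(x-y)}{|x-y|^3}\,d^3y,\qquad x=(R,0,0).
\label{vh}
\end{equation}
It suffices to consider sequences along which $R$ either converges or tends to infinity.

(i) Let $R$ converge. Locally uniformly, $e^{-i\omega y_3}\Psi$ tends to $-\tilde b(|y_\perp|)(\hat R\otimes\hat R-\hat\varphi\otimes\hat\varphi)$. Hence $\sigma$ tends weakly to $\tilde b^2/8$, the factor $\cos^2\omega y_3$ averaging to $1/2$. By (\ref{planch}), the region $|y|>Y$ contributes at most $C/Y$ to (\ref{vh}). We may thus pass to the limit, and Gauss's law for the cylindrical source $\tilde b^2/8$ gives $v_b^2(R)$.

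(ii) Let $R\to\infty$, and rescale $y=Ry'$, $\sigma'=R^2\sigma$. In the ball of radius $1/2$ around the singular point of the kernel, $\sigma'\le CR^{-2}$. By (\ref{planch}), $\sigma'$ concentrates on the axis, with weak limit of line density $\frac18\int b^2d^2k$, and the tails are again uniformly small. On the axis the kernel is $(1+y_3'^2)^{-3/2}$, whose integral is $2$. Hence $v_h^2\to\frac18\int b^2k\,dk=v_b^2(\infty)$.

This proves the claim. For every $\delta>0$ there is therefore a standing wave with
\begin{equation}
\boxed{\ \sup_{R\ge0}\left|v_h^2(R)-v_*^2(R)\right|<\delta .\ }
\label{any}
\end{equation}
The wave is chosen first, and $\eps$ is then taken small.

The profile (\ref{vlog}) is admissible, and so is the sum of two such profiles used in \cite{MZL} for stars and gas. It corresponds to the beam intensity $\tilde b^2/8=(GM\gamma^*/2R_0^2)\,e^{-R/R_0}$. The other term in (\ref{vtot}) is the ordinary Newtonian one. Thus the dark component of each of the 175 fits of \cite{MZL} to the SPARC data \cite{SPARC} is reproduced by a gauge-invariant gravitational field. We have made no new fits. The razor-thin exponential disk used there for the Newtonian term remains an idealization of the smooth stellar systems covered by our theorem.

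\section{The Tully--Fisher relation and the energy of the wave}

By (\ref{vP}), the relation $v_\infty^4=a_0GM$ is equivalent to
\begin{equation}
P=\frac{c^3}{4G}\sqrt{a_0GM}.
\end{equation}
Like the corresponding relation for $\gamma^*$ in \cite{MZL}, this is a condition imposed on the solution. We do not derive it.

One might hope to save power by asking for a large force only at the observed radii. On spherical average, at most a factor of about two can be gained. To see this we use a positive-kernel estimate of the kind familiar from sharp smoothing inequalities \cite{Simon}. The weight $W(y)=\exp[\frac12(1-|y|^2/r^2)]$ is at least $1$ on $|y|\le r$, and its Fourier transform $\hat W(k)=\sqrt e\,(2\pi)^{3/2}r^3e^{-r^2k^2/2}$ is positive. On the sphere, $dn'=2\pi p\,dp$ with $p=|n-n'|$. The Cauchy--Schwarz inequality gives
\begin{equation}
\int W|\Pi|^2d^3y\le2\pi\int_0^\infty\hat W(\omega p)\,p\,dp\int|A|^2dn=\sqrt e\,(2\pi)^{5/2}\frac r{\omega^2}\int|A|^2dn .
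\end{equation}
With Gauss's law and (\ref{vinf}), the average over any sphere $|x|=r$ obeys, for every wave (\ref{wave}),
\begin{equation}
\overline{x\cdot\nabla\Phi_h}=\frac1{4\pi r}\int_{|y|<r}\sigma\,d^3y\le\sqrt{\frac{\pi e}2}\;v_\infty^2<2.07\,v_\infty^2 .
\end{equation}

For $v_\infty=200\,$km/s, equation (\ref{vP}) gives $P\simeq4\times10^{45}\,$W. Over $10^{10}$ years this amounts to $7\times10^{15}M_\odot c^2$, thousands of times the rest energy of a conventional dark halo. We know of no process that could produce such radiation and focus it on each galaxy.

\section*{Conclusions}

Einstein's conformal gravity, with its gravitational and matter sectors unchanged, admits flat rotation curves of purely geometric origin. The rescaling of \cite{MZL} does not produce them, but a standing gravitational wave does. The objection of \cite{HL} does not apply, because the curve relates two Weyl-invariant scalars. The arguments of \cite{CN} do not apply, because the metric is not stationary. Our solutions are smooth on a slab $[0,T/\eps]\times\mathbb R^3$ and include the gravity of the stars. Their asymptotic velocity is given by (\ref{vP}), and by (\ref{any}) they reproduce the dark profile fitted in \cite{MZL}.

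The result has clear limits. We prove regularity for any prescribed number of revolutions, but not geodesic completeness. The constant in (\ref{main}) depends on $T$, on the wave and on the stellar distribution, and we have not evaluated it for a real galaxy. The Tully--Fisher relation is imposed, and lensing is not treated. Above all, the required power is astrophysically prohibitive. What excludes this geometric substitute for dark matter is its energy budget, since the field equations allow it.

\appendix

\section{The finite wave train}\label{cut}

For a smooth amplitude $A$ and any function $\zeta$,
\begin{equation}
\int_{S^2}A(n)\,\zeta'(n\cdot x-t)\,dn=\int_{-1}^1\mathcal A(\nu)\,\zeta'(r\nu-t)\,d\nu ,
\label{radon}
\end{equation}
where $\mathcal A$ is the integral of $A$ over the azimuth around $x/r$. It is smooth on $[-1,1]$, uniformly in the direction, and $\mathcal A(\pm1)=2\pi A(\pm x/r)$. If $\zeta$ and $\zeta'$ are bounded, one integration by parts bounds (\ref{radon}) by $C\jx^{-1}$. Derivatives in $t$ and $x$ produce expressions of the same form. For $\zeta(\xi)=e^{i\omega\xi}/(i\omega)$, a second integration by parts gives (\ref{far}).

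Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We define $h_L$ as the real part of (\ref{radon}) with $\zeta(\xi)=\chi(\xi/L)e^{i\omega\xi}/(i\omega)$. It is a superposition of transverse traceless plane waves and satisfies (\ref{hL}). It is even in $t$, because $\zeta'(-\xi)=\overline{\zeta'(\xi)}$ and $A(-n)=\overline{A(n)}$. At $t=0$ and $r>2L$ there are no boundary terms, and $k+1$ integrations by parts give
\begin{equation}
|\nabla^kh_L(0,x)|\le C_kL\,r^{-2-k}.
\label{tail}
\end{equation}

\section{The initial data}\label{data}

We use the conformal method on a maximal slice:
\begin{equation}
\bar\gamma=\delta+\eps h_L(0),\qquad\gamma=\psi^4\bar\gamma,\qquad K_{ij}=\psi^{-2}\bar K_{ij},\qquad
\bar K_{ij}=\bar D_iW_j+\bar D_jW_i-\tfrac23\bar\gamma_{ij}\bar D^kW_k .
\end{equation}
With $F_0=F_{\rm N}(0)$, the constraints are
\begin{align}
\bar D^j\bar K_{ij}&=\frac{8\pi\eps^3}{\sqrt{\det\bar\gamma}}\int F_0\,q_i\,d^3q,\label{mom}\\
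8\bar\Delta\psi&=\bar R\psi-\psi^{-7}|\bar K|^2-\frac{16\pi\eps^2}{\psi\sqrt{\det\bar\gamma}}\int F_0\sqrt{1+\eps^2\psi^{-4}\bar\gamma^{ij}q_iq_j}\;d^3q .\label{lich}
\end{align}
Let $\mathcal X$ be the space of functions in $L^6$ with gradient in $H^{s+1}$, normed by that gradient, and let $\mathcal Y=\dot H^{-1}\cap H^s$. The Fourier transform shows that $\Delta$ and $\Delta+\frac13\nabla\,{\rm div}$ are isomorphisms from $\mathcal X$ to $\mathcal Y$. The operators in (\ref{mom}) and (\ref{lich}) differ from the flat ones by terms of the form
\begin{equation}
\eps\nabla(j_1\nabla W),\qquad\eps\nabla(j_1W),\qquad\eps j_1\nabla W,\qquad\eps^2j_2W .
\end{equation}
By Hardy's inequality and its dual, $\|S\|_{\dot H^{-1}}\le2\|rS\|_{L^2}$, these have norm $O(\eps)$ from $\mathcal X$ to $\mathcal Y$. The curved operators therefore have uniformly bounded inverses, and (\ref{mom}) has a solution with $\|\bar K\|_{H^{s+1}}\le C\eps^3$.

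Since $h_L$ is transverse and traceless, the scalar curvature $\bar R$ has no term linear in $\eps$. By (\ref{hL}) and (\ref{tail}), it is bounded, with its derivatives, by $C\eps^2\min(\jx^{-2},L^2r^{-4})$. Hence $\|\bar R\|_{\mathcal Y}\le C\eps^2L^{1/2}\le C\eps^{3/2}$. The other sources in (\ref{lich}) are $O(\eps^2)$ in $\mathcal Y$. On a small fixed ball of $\mathcal X$, the right side of (\ref{lich}) is a Lipschitz function of $\psi-1$ with constant $O(\eps^2)$. The contraction principle gives a solution with
\begin{equation}
\|\psi-1\|_{\mathcal X}\le C\eps^{3/2}.
\end{equation}
It is smooth by elliptic regularity. The metric $\gamma$ is uniformly equivalent to the flat one, so it is complete. For fixed $\eps$ the sources decay at least as $r^{-4}$, so $\psi-1$ and $W$ are $O(r^{-1})$ and the data are asymptotically flat.

At $t=0$ we take $N=1$ and $\beta=0$, so that $\partial_tg^{ij}=2K^{ij}$. Since $Z^\mu(0)=0$ and ${\rm tr}\,K=0$, the gauge conditions are
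\begin{equation}
\partial_tg^{00}=0,\qquad\partial_tg^{0i}=-(\det\gamma)^{-1/2}\,\partial_j\!\left[(\det\gamma)^{1/2}\gamma^{ij}\right].
\end{equation}
The term linear in $h_L$ drops out of the second condition, and $\partial_th_L(0)=0$. Every component of $\partial w(0)$ is therefore $O(\eps^{3/2})$ in $H^s$, which proves (\ref{init}).

\section{Stationary galaxies of any mass}\label{steady}

Take a nonzero axisymmetric and reflection-symmetric wave. By (\ref{vinf}), $\Phi_h\to+\infty$ at infinity. Let $\mathcal F(\mathsf e,\ell)$ be smooth and bounded, zero for $\mathsf e\ge0$, and strictly decreasing in $\mathsf e$ for $\mathsf e<0$. For a continuous function $\Phi$ with the symmetries of the wave and $-m\le\Phi\le0$, put
\begin{equation}
F_{\rm N}=\mathcal F\!\left(\tfrac12|q|^2+\Phi_h+\Phi-\mathsf e_0,\;x^1q_2-x^2q_1\right).
\end{equation}
Given $M>0$, there is a unique $\mathsf e_0(\Phi)$ for which the total mass is $M$. It depends continuously on $\Phi$, and $\mathsf e_0(\Phi)\le\mathsf e_0(0)$. The density is thus supported in the compact set $\{\Phi_h\le\mathsf e_0(0)+m\}$ and is at most $C(1+m)^{3/2}$. Its potential obeys
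\begin{equation}
0\le-\Phi_b\le CM^{2/3}\|\rho_{\rm N}\|_{L^\infty}^{1/3}\le C(1+m)^{1/2}.
\end{equation}
For large $m$, the map $\Phi\mapsto\Phi_b$ is a continuous compact map of this closed convex set of functions into itself. Schauder's theorem gives a fixed point, which is smooth by elliptic regularity. The corresponding $F_{\rm N}$ depends only on the energy and the angular momentum, so it is a smooth, compactly supported, stationary solution of (\ref{VP}).

\end{document}
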